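\documentclass[11pt,oneside]{amsart}
\usepackage{geometry,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cK}{\mathcal K}
\newcommand{\db}{\bar\partial}
\newcommand{\bs}{{\boldsymbol\sigma}}
\newcommand{\dz}[1]{\|#1\|_{\Z}}
\DeclareMathOperator{\Log}{Log}

\begin{document}

\title[Tunneling and small divisors]{Tunneling, small divisors and asymptotic cohomology: a counterexample to Berman's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berman conjectured that the exponentially small eigenvalues of the Dolbeault Laplacians on high powers of a line bundle over a compact complex manifold have a limiting distribution of decay rates. We show that this is false in every dimension $n\geq3$ and every degree $0\leq q\leq n$. For $0<q<n$ there is a line bundle for which it fails for all Hermitian metrics, even after passing to a multiple. The same manifolds, which are not K\"ahler, show that $h^q(X,kL)/k^n$ need not converge and that its upper limit is not determined by the first Chern class.
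\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}

Consider a holomorphic line bundle $L$ on a compact complex manifold $X$ of dimension $n$, with smooth Hermitian metrics $h_L$ and $h_X$. We write tensor products additively and let $\Delta^{0,q}$ be the Dolbeault Laplacian on $(0,q)$-forms with values in $kL$. Fix $\epsilon\in\,]0,1/2[$ and call an eigenvalue \emph{small} if it is less than $k^{1-\epsilon}$. By work of Demailly \cite{D85}, in the form given in \cite[Proposition 2.3]{B},
\begin{equation}\label{weyl}
\#\{\text{small eigenvalues of }\Delta^{0,q},\text{ zero included}\}=M_qk^n+o(k^n).
\end{equation}
Here $M_q$ is the integral of $(-1)^q\omega^n/n!$ over the set where the normalized curvature form $\omega$ has index $q$. Tunneling concerns the exponential decay rates of these eigenvalues, which are recorded by the measures
\[
\nu_q^{(k)}:=\frac1{k^n}\sum_{0<\lambda<k^{1-\epsilon}}\delta_{-\frac1k\log\lambda}
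\]
on $\R$, where $\lambda$ runs over the spectrum of $\Delta^{0,q}$ with multiplicity.

For ample $L$, Berman \cite{B} computed the limit of an alternating sum of the first moments of these measures, using analytic torsion. He conjectured \cite[Section 3.3]{B} that \emph{each sequence $\nu_q^{(k)}$ converges weakly} to a measure depending only on $h_L$. For the trivial bundle on a Riemann surface, with a generic weight, such a limit law was proved by Hitrik, Sj\"ostrand and Vogel \cite{HSV}, following a model case in \cite{SV}. For the Witten Laplacian, which motivated the conjecture, the rates converge to the lengths of the bars in the bar code of the weight \cite{LNV}.

The zero eigenvalues lead to a companion problem. The \emph{asymptotic cohomology} of $L$ is
\[
\widehat h^q(X,L):=\limsup_{k\to\infty}\frac{n!}{k^n}h^q(X,kL).
\]
K\"uronya \cite{K} showed that on a projective variety it depends only on the numerical class of $L$, and Demailly \cite{D10,D11} studied it on general compact complex manifolds. The upper limit is a limit for $q=0$ \cite{C} and on toric varieties \cite{HKP}. Whether it is always a limit is a well-known question; see \cite{L} for a recent account in the algebraic setting.

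\subsection{Statement of the main results}

From now on $X$ denotes a particular compact complex threefold, constructed in Section \ref{s:X}, and $X_n:=X\times(\mathbb P^1)^{n-3}$. The threefold carries an effective divisor $D$ and a circle of flat Hermitian line bundles $P_\theta$, $\theta\in\R/\Z$, with $kP_\theta=P_{k\theta}$. We keep the notation $P_\theta$ for their pull-backs to $X_n$.

\begin{thm}\label{A}
Let $n\geq3$ and $0<q<n$. There is a holomorphic line bundle $L$ on $X_n$ with the following property. For every choice of smooth Hermitian metrics on $L$ and $X_n$ there is a compactly supported continuous function $f:\R\to[0,1]$ such that, for every integer $d\geq1$,
\[
\limsup_{k\in d\N}\int f\,d\nu_q^{(k)}-\liminf_{k\in d\N}\int f\,d\nu_q^{(k)}\geq\frac1{144}.
\]
\end{thm}

Thus the conjecture cannot be rescued by taking the metric generic or real analytic, by taking $k$ sufficiently divisible, or by allowing mass to escape to infinity.

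In the two remaining degrees it fails already for a topologically trivial bundle. Let $\dz\theta$ be the distance from $\theta$ to $\Z$ and put
\[
\beta(\theta):=\limsup_{k\to\infty}\,-\frac1k\log\dz{k\theta}\in[0,\infty].
\]
We have $\beta(\theta)=\infty$ for all rational $\theta$ and for a dense $G_\delta$ set of irrational $\theta$.

\begin{thm}\label{B}
Let $n\geq3$, $\theta\notin\Z$ and $\beta(\theta)>0$. There are numbers $0<t_1<t_2<t_3$ and a non-empty $C^0$-open set of smooth metrics on $L=P_\theta\to X_n$ for which, whatever the metric on $X_n$,
\[
\liminf_{k\to\infty}\nu_0^{(k)}([t_1,\infty[)=0,\qquad
\limsup_{k\to\infty}\nu_0^{(k)}([t_2,t_3])>0.
\]
The same holds for the measures $\nu_n^{(k)}$ of the dual Hermitian line bundle.
\end{thm}

Behind Theorem \ref{A} is a jump of the cohomology at leading order.

\begin{thm}\label{C}
Uniformly in $\theta$,
\[
h^2(X,kD+P_\theta)=O(k^2)+
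\begin{cases}
\frac{24}{144}\,k^3,&\theta\in\Z,\\[2pt]
\frac{23}{144}\,k^3,&\theta\notin\Z,
\end{cases}
\]
and $h^1(X,kD+P_\theta)=h^2(X,kD+P_\theta)-D^3k^3/6+O(k^2)$.
\end{thm}

\begin{cor}\label{D}
Let $n\geq3$ and $0<q<n$. There is a line bundle $L$ on $X_n$ such that $h^q(X_n,kL)/k^n$ does not converge. There are also two Hermitian line bundles on $X_n$ with the same curvature form and different values of $\widehat h^q$.
\end{cor}

It is stated in \cite[Section 1]{D11} that, on any compact complex manifold, $\widehat h^q$ descends to the span of the divisor classes and is a limit there. Our bundles have the Chern classes of divisors, so this does not hold for arbitrary line bundles in such classes. The estimates in \cite[Theorem 1.8]{D10} are not affected: they concern twists by divisors, and an upper limit taken over all nearby line bundles.

It is classical that flat bundles close to the trivial one give rise to small divisors; see \cite{HK}. On an elliptic curve, for example, they produce one very small eigenvalue in each degree, which is invisible in the limit of $\nu_q^{(k)}$. The point of our construction is that \emph{a single small divisor governs a positive proportion of the small eigenvalues}. The manifold $X$ contains a loop around which all Laurent monomials in three variables are single valued, while $kP_\theta$ has non-trivial holonomy. Hence the factor $1-e^{2\pi ik\theta}$ occurs in about $k^3$ Fourier modes at once.

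We obtain $X$ by dividing an open subset of a toric manifold of infinite type by a monomial automorphism. This method is taken from Tsuchihashi \cite{T} and Sankaran \cite{S}; see also \cite{IOP}. What matters here is to choose the open set as the complement of a real submanifold of codimension two, which creates the loop. The cohomology is then computed by a twisted version of the usual toric method \cite[Section 3.5]{F}. Finally, a quantitative form of that computation shows that the classes lost in the jump turn into eigenvalues with bounded decay rates.

\section{Proofs of the main results}

The letter $C$ denotes varying constants, independent of $k$ and $\theta$. We recall a consequence of Hodge theory. The non-zero spectrum of $\Delta^{0,q}$ is the union of the spectra on $\db$-exact forms of degrees $q$ and $q+1$. On exact forms the eigenvalues are the min-max values of
\begin{equation}\label{quot}
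\|f\|^2\big/\inf\{\|u\|^2:\ \db u=f\}.
\end{equation}
In particular, changing the metrics multiplies the $j$-th eigenvalue by a factor between $e^{-Ck}$ and $e^{Ck}$, for every $j$.

\subsection{The threefold and its flat bundles}\label{s:X}

Let $v_0,v_1,v_2$ be the standard basis of $\Z^3$ and define $v_j$ for all $j\in\Z$ by
\[
v_{j+3}=v_j+v_{j+1}+v_{j+2}.
\]
The shift $\gamma v_j=v_{j+1}$ belongs to $SL_3(\Z)$. It has a real eigenvalue $\kappa>1$ and non-real eigenvalues $\mu,\bar\mu$ with $|\mu|<1$. Choose linear coordinates $(w,\xi)\in\C\times\R$ on $\R^3$ such that $\gamma(w,\xi)=(\mu w,\kappa\xi)$.

Let $\mathcal C_j$ be the cone spanned by $v_j,v_{j+1},v_{j+2}$. The matrix $\gamma^3$ has positive entries. By the Perron--Frobenius theorem we may therefore assume that $\xi>0$ on $\mathcal C_0\setminus\{0\}$, and then $\mathcal C_0$ appears in the affine chart $w/\xi\in\C$ as a triangle with $0$ in its interior. In this chart $\gamma$ is multiplication by $\mu/\kappa$. Thus the triangles $\mathcal C_j$ shrink to $0$ as $j\to\infty$ and exhaust $\C$ as $j\to-\infty$.

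The star subdivision of $\mathcal C_j$ at $v_{j+3}$ consists of $\mathcal C_{j+1}$ and the two regular cones
\begin{equation}\label{cones}
\langle v_j,v_{j+1},v_{j+3}\rangle,\qquad\langle v_j,v_{j+2},v_{j+3}\rangle.
\end{equation}
So the cones \eqref{cones}, $j\in\Z$, define a locally finite triangulation of $\C^*$. We label its vertices by $j\in\Z$; two of them are adjacent exactly when they differ by $1$, $2$ or $3$. These cones, their negatives and their faces form a $\gamma$-invariant regular fan. Let $Y\supset(\C^*)^3$ be the associated toric manifold, on which $\gamma$ acts.

We regard $w$ and $\xi$ as functions on $(\C^*)^3$ through the map $\Log z=(-\log|z_i|)_i$, and set
\[
U:=Y\setminus\{z\in(\C^*)^3:\ w=0\},\qquad U^\circ:=U\cap(\C^*)^3.
\]

\begin{lem}
The set $U$ is open in $Y$, and $\gamma$ generates a free, properly discontinuous and cocompact action of $\Z$ on $U$.
\end{lem}

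\begin{proof}
Put $\rho=\log\big(|w|/(1+|\xi|)\big)$ on $(\C^*)^3$. Consider a point of $Y\setminus(\C^*)^3$ in the chart $\C^3$ of a maximal cone $\sigma$. On the torus part of a small neighborhood, $\Log z$ is the sum of a bounded vector and a vector $x\in\sigma$ which is as long as we wish. On $\sigma$ both $|w|$ and $|\xi|$ are comparable to $|x|$. Hence $\rho$ is bounded there. This shows that $U$ is open and that $\rho$ is bounded near every point of $U$.

Conversely, each set $\{|\rho|\leq c\}$ is relatively compact in $U$. Its part with $|\xi|\leq1$ is compact. On its part with $|\xi|\geq1$ the quotient $w/\xi$ stays in a compact subset of $\C^*$, so this part lies in the closed unit polydiscs of finitely many charts. The closure of the set contains no torus point with $w=0$.

Finally,
\[
\log|\mu|-\log\kappa\leq\rho\circ\gamma-\rho\leq\log|\mu|<0.
\]
If $W\Subset U$ is open and $\gamma^jW\cap W\neq\emptyset$, then the intersection contains a torus point, so $|j|$ is bounded. The action is therefore properly discontinuous, and free since $\Z$ has no torsion. For large $c$ the translates of the closure of $\{|\rho|\leq c\}$ cover $U^\circ$. Their union is locally finite, hence closed, hence equal to $U$.
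\end{proof}

We define the compact complex threefold
\[
X:=U/\langle\gamma^6\rangle.
\]
The ray through $v_j$ gives a compact toric surface $D_j\subset U$. The divisor
\[
D:=D_0+D_1+D_2
\]
is disjoint from its translates by non-trivial powers of $\gamma^6$. A neighborhood of it therefore embeds in $X$, and we regard $D$ as a divisor on $X$.

The winding number of $w$ is a $\gamma$-invariant homomorphism $\pi_1(U^\circ)\to\Z$. It vanishes on the meridians of the toric divisors, because these can be chosen in fibers of $\Log$. It thus descends to $\pi_1(U)$, and by invariance it extends to $\pi_1(X)=\pi_1(U)\rtimes\Z$. Represent an extension by a closed real one-form $\alpha$ on $X$ with integer periods. Let $P_\theta$ be the trivial Hermitian line bundle with the flat connection $d+2\pi i\theta\alpha$ and the induced holomorphic structure. Up to unitary equivalence it depends only on $\theta$ modulo $\Z$, and on $U^\circ$ it is equivalent to $d+i\theta\,d\arg w$.

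Twisting by $P_\theta$ changes $\db+\db^*$ by an operator of norm at most $C\dz\theta$. By min-max, for any fixed Hermitian line bundle $F$,
\begin{equation}\label{bounded}
\text{the Laplacians of $F+P_\theta$ have at most $C$ eigenvalues in $[0,1]$.}
\end{equation}

\subsection{The complex of polar parts}\label{s:polar}

We now compute the cohomology of the coherent sheaf
\[
\cQ:=\big(\cO(kD)/\cO\big)\otimes P_\theta.
\]
Let $S\subset\C^*$ be the annulus formed by the twelve triangles \eqref{cones} with $-3\leq j\leq2$. These are the triangles with a vertex in $\{0,1,2\}$. The vertices $0,1,2$ are interior to $S$. The three edges joining them form the boundary of $\mathcal C_0$, a loop winding once around $0$.

For a simplex $\tau$ of $S$, viewed as a cone, put $Z_\tau=D\cap\overline{\Log^{-1}(\tau)}$. For a triangle $\sigma$, the set $Z_\sigma$ is the part of $D$ in the closed unit polydisc of the chart of $\sigma$. These compact sets cover $D$, and $Z_\tau\cap Z_{\tau'}=Z_{\tau\cap\tau'}$. In the chart of $\sigma$ let $s$ be the monomial defining $D$, and set
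\[
V_\sigma:=\{z\in\C^3:\ \max_i|z_i|<2,\ |s(z)|<\delta_0\}.
\]
This is a contractible Stein neighborhood of $Z_\sigma$. We fix $\delta_0$ so small that the union of the $V_\sigma$ embeds in $X$.

Each triangle $\sigma$ lies in an open half-plane $H_\sigma$ bounded by a line through $0$. After decreasing $\delta_0$, the function $w$ maps the torus part of $V_\sigma$ into $H_\sigma$. A branch of $\arg$ on $H_\sigma$ then gives a flat unit frame $e^{-i\theta\arg w}$ of $P_\theta$, which extends to $V_\sigma$. The transition functions are integer powers of $e^{2\pi i\theta}$. The same constants define a local system $\mathcal L_\theta$ on $S$, with holonomy $e^{\pm2\pi i\theta}$ around $0$.

For a tuple $\bs=(\sigma_0,\dots,\sigma_p)$ of triangles, put $V_\bs=\bigcap V_{\sigma_i}$ and $\tau=\bigcap\sigma_i$. If $\tau$ has no vertex in $\{0,1,2\}$, then $V_\bs$ misses $D$ and $\cQ(V_\bs)=0$. Otherwise $V_\bs$ is a Stein Reinhardt domain containing $Z_\tau$, connected because its image under $\Log$ is convex. It meets $D_j$ exactly when $j$ is a vertex of $\tau$. Sections over $V_\bs$ are thus Laurent series in the characters $\chi^m$, $m\in\Z^3$.

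The pole order of $\chi^m$ along $D_j$ is $a_j:=-\langle m,v_j\rangle$, and $a_{j+3}=a_j+a_{j+1}+a_{j+2}$. Define sets of vertices of $S$ by
\[
A_m=\{j:\ a_j>0\},\qquad I_m=\{j\in\{0,1,2\}:\ 0<a_j\leq k\},\qquad B_m=A_m\setminus I_m,
\]
and let $|A_m|$, $|B_m|$ be the full subcomplexes they span. Then $\chi^m$ occurs in $\cQ(V_\bs)$ if and only if $\tau$ has a vertex in $A_m$ and none in $B_m$.

Let $\cK_m^\bullet$ be the finite-dimensional complex formed by the coefficients of $\chi^m$ in the \v Cech complex of $\cQ$. Cover $|A_m|$ and $|B_m|$ by their intersections with the triangles; all non-empty multiple intersections are simplices. The criterion just stated identifies $\cK_m^\bullet$ with the kernel of the restriction map between the two resulting \v Cech complexes with coefficients in $\mathcal L_\theta$. Hence
\begin{equation}\label{pair}
H^q(\cK_m^\bullet)=H^q(|A_m|,|B_m|;\mathcal L_\theta).
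\end{equation}
Moreover,
\begin{equation}\label{sum}
H^q(X,\cQ)=\bigoplus_mH^q(\cK_m^\bullet).
\end{equation}
Indeed, the compact torus acts continuously on the \v Cech complex of $\cQ$, a complex of Fr\'echet spaces. Its cohomology is finite dimensional, hence Hausdorff, and so is a sum of weight spaces. Averaging against characters identifies these with the groups $H^q(\cK_m^\bullet)$.

\begin{lem}\label{modes}
The complex $\cK_m^\bullet$ has cohomology only in degrees $1$ and $2$. The group $H^2(\cK_m^\bullet)$ is one-dimensional if
\begin{equation}\label{cond}
a_{-3},a_{-2},a_{-1}>0,\qquad a_0\leq k,
\end{equation}
and in addition $a_2>k$ or $\theta\in\Z$. Otherwise it vanishes. The ranks of the differentials of $\cK_m^\bullet$ are constant for $\theta\notin\Z$.
\end{lem}

\begin{proof}
We use \eqref{pair}. There is no cohomology above degree two. A non-zero class of degree zero would be supported on components of $|A_m|$ with all vertices in $I_m$. The least vertex $i$ of such a component would have $a_i>0$ and $a_{i-1},a_{i-2},a_{i-3}\leq0$, contradicting the recursion.

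The dual of $H^2$ is the space of relative $2$-cycles with coefficients in $\mathcal L_\theta^*$. Let $O$ be the union of the open stars in $S$ of the vertices in $I_m$. Every edge with a vertex in $I_m$ lies in exactly two triangles. Thus, once $S$ is oriented, a relative $2$-cycle is the same as a flat section of $\mathcal L_\theta^*$ over $O$ that vanishes on the triangles not contained in $|A_m|$. If $I_m\neq\emptyset$, then $O$ deformation retracts onto the subcomplex spanned by $I_m$. This is a point, an edge, or the loop through $0,1,2$. So $\dim H^2\leq1$, with equality exactly when
\begin{itemize}
\item[(a)] $I_m\neq\emptyset$ and all neighbors of vertices in $I_m$ belong to $A_m$, and
\item[(b)] $I_m\neq\{0,1,2\}$ or $\theta\in\Z$.
\end{itemize}
Assume (a) and let $i=\min I_m$. Then $a_{i-1},a_{i-2},a_{i-3}>0$, so $0<a_{i-1}<a_i\leq k$. This forces $i=0$ and gives \eqref{cond}. Conversely, \eqref{cond} implies that $0\in I_m$ and that $a_j>0$ for all $j\geq-3$, which gives (a). In this situation $a_0<a_1<a_2$, so $I_m=\{0,1,2\}$ exactly when $a_2\leq k$.

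The dimensions of the terms of $\cK_m^\bullet$ do not depend on $\theta$. Hence $\dim H^2$ determines $\dim H^1$ and all the ranks.
\end{proof}

\subsection{Proof of Theorem \ref{C} and Corollary \ref{D}}

The triple $(x,y,z)=(a_{-3},a_{-2},a_{-1})$ runs once through $\Z^3$ as $m$ does, and
\[
a_0=x+y+z,\qquad a_2=2x+3y+4z.
\]
There are $\binom k3$ positive triples with $a_0\leq k$. Among them,
\[
\frac{k^3}{3!\cdot2\cdot3\cdot4}+O(k^2)=\frac{k^3}{144}+O(k^2)
\]
satisfy $a_2\leq k$. By \eqref{sum} and Lemma \ref{modes}, $h^2(X,\cQ)$ has the asymptotics stated in the theorem, and $h^0(X,\cQ)=h^3(X,\cQ)=0$. The exact sequence
\[
0\to P_\theta\to\cO(kD)\otimes P_\theta\to\cQ\to0
\]
and \eqref{bounded} give $h^q(X,kD+P_\theta)=h^q(X,\cQ)+O(1)$. This proves the formula for $h^2$, and the one for $h^1$ follows from the Riemann--Roch theorem.

Given $0<q<n$, write $q=q'+l$ with $q'\in\{1,2\}$ and $0\leq l\leq n-3$, and define a line bundle on $X_n$ by
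\begin{equation}\label{Ltheta}
L_\theta:=(D+P_\theta)\boxtimes\cO(-1)^{\boxtimes l}\boxtimes\cO(1)^{\boxtimes(n-3-l)}.
\end{equation}
Let $c_0=\lim h^{q'}(X,kD)/k^3$. By the K\"unneth formula,
\begin{equation}\label{kunneth}
\frac{h^q(X_n,kL_\theta)}{k^n}=O(1/k)+
\begin{cases}
c_0,&k\theta\in\Z,\\
c_0-\frac1{144},&k\theta\notin\Z.
\end{cases}
\end{equation}
For $\theta=1/2$ this sequence does not converge. For irrational $\theta$ we get $\widehat h^q(X_n,L_\theta)<\widehat h^q(X_n,L_0)$, although $L_\theta$ and $L_0$ have the same curvature forms. \qed

\subsection{A lower bound for the non-zero eigenvalues}

Fix smooth metrics on $\cO(D)$ and on $X$.

\begin{prop}\label{gap}
There is a constant $C$ such that, for all $k\geq1$, $\theta\notin\Z$ and $q$, the Laplacian $\Delta^{0,q}$ of $kD+P_\theta$ has at most $C$ eigenvalues in $]0,\dz\theta^C\,e^{-Ck}[$.
\end{prop}

\begin{proof}
In this proof $a\lesssim b$ means $a\leq\dz\theta^{-C}e^{Ck}\,b$. By \eqref{quot} it suffices to solve $\db u=f$ with $\|u\|\lesssim\|f\|$, for all $f$ in a subspace of bounded codimension of the exact $(0,q)$-forms, $q\geq1$.

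\emph{Step 1: estimates for monomials.} Suppose that $\chi^m$ occurs in $\cQ(V_\bs)$. Work in the chart of $\sigma_0$, numbering the coordinates so that $z_1$ corresponds to a vertex of $\tau$ in $I_m$. Then $s^k\chi^m=z^e$, where $0\leq e_1<k$, and $e_j\geq0$ whenever $z_j$ corresponds to a vertex of $\tau$. Also $|e|\leq C(|m|+k)$ and $|m|\leq C(|e_2|+|e_3|+k)$.

The domain $V_\bs$ contains a neighborhood of $\{z_1=0,\ |z_2|=|z_3|=1\}$. Apply Cauchy's inequalities on the tori $|z_1|=r$, $|z_2|=e^{\pm r}$, $|z_3|=e^{\pm r}$, for a fixed small $r$. We obtain $\eta>0$, independent of $k$ and $m$, such that the coefficient $g_m$ of $\chi^m$ in any holomorphic section $g$ of $kD+P_\theta$ satisfies
\begin{equation}\label{cauchy}
|g_m|\leq e^{Ck-2\eta|m|}\,\|g\|_{L^2(V_\bs)}.
\end{equation}
On $Z_\tau$ the coordinates corresponding to vertices of $\tau$ have modulus at most one, and the others have modulus one. So on a sufficiently small fixed neighborhood of $Z_\tau$ the norm of $\chi^m$, as a section of $kD$, satisfies
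\begin{equation}\label{mono}
|\chi^m|\leq e^{Ck+\eta|m|}.
\end{equation}
By compactness we can choose open sets $Z_\sigma\subset V'_\sigma\Subset V_\sigma$ such that \eqref{mono} holds on $V'_\bs$ for all $m$ occurring in $\cQ(V_\bs)$. Complete $\{V_\sigma\}$ and $\{V'_\sigma\}$ to covers $\mathfrak V$ and $\mathfrak V'$ of $X$, by adding to both the same finitely many small coordinate balls disjoint from $D$.

\emph{Step 2: passage to \v Cech cochains.} Take a partition of unity $(\varphi_i)$ subordinate to $\mathfrak V'$. For a cochain $g$ with values in forms, put
\[
\Phi(g)=\sum\varphi_{i_0}\,\db\varphi_{i_1}\wedge\dots\wedge\db\varphi_{i_p}\wedge g_{i_0\dots i_p}.
\]
This is a chain map from the total \v Cech--Dolbeault complex to the Dolbeault complex, and it is the identity on global forms.

Every intersection of members of $\mathfrak V$ is a bounded pseudoconvex open set in a chart. On it $kD+P_\theta$ has a holomorphic frame of norm between $e^{-Ck}$ and $e^{Ck}$. H\"ormander's $L^2$ theorem \cite{H} therefore gives linear solution operators for $\db$ there, of norm at most $e^{Ck}$. We apply them $q$ times, as in the usual proof of the Dolbeault isomorphism. This shows that $f$ is cohomologous in the total complex to a holomorphic $q$-cocycle $c$ on $\mathfrak V$, depending linearly on $f$. Applying $\Phi$, we get
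\[
f=\Phi(c)+\db u_0,\qquad\|c\|+\|u_0\|\lesssim\|f\|.
\]

\emph{Step 3: removal of the poles.} Since $f$ is exact, each component $c_m\in\cK_m^q$ of the polar part of $c$ is a coboundary. Let $b_m\in\cK_m^{q-1}$ be its primitive of least Euclidean norm.

As $k$ and $m$ vary there are only finitely many pairs $(A_m,B_m)$. For each pair the differential is a matrix of trigonometric polynomials in $\theta$. By Lemma \ref{modes} it has a constant rank $p$ for $\theta\notin\Z$. The sum of the squared moduli of its $p\times p$ minors is thus a trigonometric polynomial without zeros in $\R\setminus\Z$. It follows that the non-zero singular values are at least $C^{-1}\dz\theta^C$, so $|b_m|\lesssim|c_m|$.

By \eqref{cauchy} and \eqref{mono}, the series $b=\sum_mb_m\chi^m$ defines a holomorphic cochain on $\mathfrak V'$ with values in $kD+P_\theta$, and $\|b\|\lesssim\|f\|$. Here the components involving one of the added balls are zero. The cocycle $c'=c-\delta b$ has no poles, so it takes values in $P_\theta$. Locally we have $\|s^kc'\|_{L^2}\lesssim\|f\|$. Since $s$ is a monomial, the maximum principle on small polydiscs gives $|c'|\lesssim\|f\|$ in the norm of $P_\theta$, on fixed compact subsets of the intersections. Hence
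\[
f=g+\db\big(u_0+\Phi(b)\big),
\]
where $g=\Phi(c')$ is a closed form with values in $P_\theta$, depending linearly on $f$, and $\|g\|_{P_\theta}\lesssim\|f\|$.

\emph{Step 4: the pole-free part.} Require $g$ to be orthogonal to the eigenforms of the Laplacian of $P_\theta$ with eigenvalues in $[0,1]$. By \eqref{bounded} this imposes a bounded number of linear conditions on $f$. Then $g=\db u_1$ with $\|u_1\|_{P_\theta}\leq\|g\|_{P_\theta}$, and $u=u_0+\Phi(b)+u_1$ is the required solution.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Fix an irrational $\theta$ with $\beta(\theta)=\infty$ and take $L=L_\theta$ as in \eqref{Ltheta}. Let $N_k(t)$ be $k^{-n}$ times the number of eigenvalues of $\Delta^{0,q}$ in $[0,e^{-kt}]$. We claim that there is $T>0$ such that, for every $d\geq1$ and every $t>0$,
\begin{equation}\label{two}
\liminf_{k\in d\N}N_k(T)\leq c_0-\frac1{144},\qquad\limsup_{k\in d\N}N_k(t)\geq c_0.
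\end{equation}

By the remark following \eqref{quot}, the claim does not depend on the metrics. So we may use product metrics, with the Fubini--Study metrics on the factors $\mathbb P^1$. On these factors the non-zero eigenvalues tend to infinity with $k$. For large $k$, the eigenvalues below $1$ in degree $q$ on $X_n$ are therefore those of $kD+P_{k\theta}$ in degree $q'$ on $X$, each repeated $(k-1)^l(k+1)^{n-3-l}$ times.

Infinitely many $k\in d\N$ satisfy $\dz{k\theta}\geq1/4$. Along these, Proposition \ref{gap} and \eqref{kunneth} give the first inequality in \eqref{two}, with $T$ independent of $d$.

Since $\beta(\theta)=\infty$ and $\dz{dk\theta}\leq d\dz{k\theta}$, there are also infinitely many $k\in d\N$ with $\dz{k\theta}\leq e^{-kt}$. Use the harmonic $(0,q')$-forms of $kD$ as test forms for $kD+P_{k\theta}$. Their Rayleigh quotients are at most $C\dz{k\theta}^2$, which is less than $e^{-kt}$ for large such $k$. By min-max this gives the second inequality.

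Now let the metrics be arbitrary. Choose a continuous $f:\R\to[0,1]$ equal to $1$ on $[-1,T]$ and supported in $[-2,T+1]$. The measures $\nu_q^{(k)}$ are supported in $[-1,\infty[$, so \eqref{weyl} yields
\[
M_q-N_k(T)-o(1)\leq\int f\,d\nu_q^{(k)}\leq M_q-N_k(T+1)+o(1).
\]
The theorem follows from \eqref{two} with $t=T+1$. \qed

\subsection{Proof of Theorem \ref{B}}\label{s:ring}

Let $\Gamma$ be the curve $\{|w|=1,\ \xi=0\}$ in $\R^3\times\{0\}\subset\R^n$. For a small $r>0$ let $G_j$ be its $jr$-neighborhood, and put
\[
R_j=\{z=e^{x+iy}:\ x\in G_j\}\subset(\C^*)^n.
\]
The curve $\Gamma$ is disjoint from its translates by non-trivial powers of $\gamma$. We can therefore fix $r$ so that $G_5$ is a tubular neighborhood and $R_5$ embeds in $X_n$. After adding an exact form to $\alpha$, we may assume that on $R_4$ it is the pull-back of a closed form $\alpha_0$ on $G_5$ with period $\pm1$ along $\Gamma$. Norms without the index $k$ will refer to the flat metric of $P_\theta$.

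\begin{lem}\label{ring}
There are constants $C$ and $C_0$, the latter depending only on $G_2$, such that for $\dz\theta\geq1/4$, $\Lambda\geq0$ and all smooth sections $u$ of $P_\theta$ over $R_3$,
\[
\|u\|_{R_1}\leq Ce^{-r\Lambda}\|u\|_{R_2}+Ce^{C_0\Lambda}\|\db u\|_{R_2}.
\]
\end{lem}

\begin{proof}
We may use the flat metric in the coordinates $x,y$. Expand $u=\sum_mu_m(x)e^{im\cdot y}$ and put $\nabla=d+2\pi i\theta\alpha_0$. The Fourier coefficients of $2\db u$ are
\[
f_m=e^{m\cdot x}\,\nabla(e^{-m\cdot x}u_m).
\]
For $\theta\in[1/4,3/4]$ the connection $\nabla$ has no non-zero parallel section on $G_2$. By Rellich's theorem, $\|v\|_{G_2}\leq C\|\nabla v\|_{G_2}$ for all $v$, uniformly in such $\theta$. Hence
\[
\|u_m\|_{G_2}\leq Ce^{C_0|m|}\|f_m\|_{G_2},\qquad C_0=2\sup_{G_2}|x|.
\]
We use this for $|m|\leq\Lambda$. For $|m|>\Lambda$ and $x\in G_1$ we integrate along the segment from $x$ in the direction $\hat m=m/|m|$. Since $\nabla$ is unitary,
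\[
|u_m(x)|\leq e^{-r|m|}\,|u_m(x+r\hat m)|+\int_0^r|f_m(x+t\hat m)|\,dt.
\]
Thus $\|u_m\|_{G_1}\leq e^{-r\Lambda}\|u_m\|_{G_2}+r\|f_m\|_{G_2}$. Summing the squares over $m$ proves the lemma.
\end{proof}

Choose a smooth $\psi:X_n\to[0,1]$, supported in $R_3$, with
\[
\psi=1\text{ on }R_{1/2},\qquad\psi\geq\tfrac12\text{ on }R_2,\qquad\psi\leq\tfrac12\text{ outside }R_1.
\]
Fix $0<A<\beta(\theta)$ and give $L=P_\theta$ the metric $|\cdot|^2e^{A\psi}$. Write $\|\cdot\|_k$ for the induced $L^2$ norms on $kL$. By \eqref{bounded}, the unweighted inequality $\|u\|\leq\|\db u\|$ holds on a space $\mathcal V_k$ of sections of $P_{k\theta}$ of bounded codimension. On $\mathcal V_k$ we have $\|u\|_k^2\leq e^{kA}\|\db u\|_k^2$. So all but a bounded number of eigenvalues are at least $e^{-kA}$.

\emph{The case $\dz{k\theta}\geq1/4$.} This occurs for infinitely many $k$, because $\theta\notin\Z$. Let $u\in\mathcal V_k$ with $\|\db u\|_k=1$. Then $\|u\|\leq1$ and $\|\db u\|_{R_2}\leq e^{-kA/4}$. Lemma \ref{ring}, with $\Lambda=kA/(8C_0)$, gives
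\[
\|u\|_{R_1}\leq Ce^{-ckA},\qquad c:=\min\{1/8,\ r/(8C_0)\}.
\]
Consequently
\[
\|u\|_k^2\leq e^{kA}\|u\|_{R_1}^2+e^{kA/2}\|u\|^2\leq Ce^{(1-2c)kA}.
\]
So only a bounded number of eigenvalues have decay rate above $(1-2c)A+C/k$.

\emph{The case $\dz{k\theta}\leq e^{-kA}$.} This occurs for infinitely many $k$, because $A<\beta(\theta)$. Identify $P_{k\theta}$ with the trivial smooth bundle in such a way that its operator $\db$ differs from the untwisted operator $\db_0$ by a term of norm at most $Ce^{-kA}$. Let $\varphi$ be a cut-off function supported in $R_4$ and equal to $1$ on $R_3$. For a small $\eta>0$ consider the sections
\[
u=\varphi\sum_{|m|\leq\eta k}b_mz^m,\qquad\sum|b_m|^2=1.
\]
Since $\psi=0$ wherever $d\varphi\neq0$, we have $\|\db_0u\|_k\leq Ce^{C\eta k}$. Integration over $R_{1/2}$ gives $\|u\|_k\geq C^{-1}e^{kA/2-C\eta k}$. If $\eta$ is small and $k$ is large, the Rayleigh quotient of $u$ is therefore at most $e^{-(1-c/2)kA}$. By min-max, at least $k^n/C$ eigenvalues have decay rates in $[(1-c/2)A,A]$.

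The theorem now holds for this metric with
\[
t_1=(1-3c/2)A,\qquad t_2=(1-c)A,\qquad t_3=2A.
\]
Changing the weight $A\psi$ by a function of supremum norm $\delta$ changes all rates by at most $2\delta$. Hence the conclusion persists for $\delta<cA/4$.

The canonical bundle $K$ of $X_n$ is trivial on $R_5$, so the same argument applies to sections of $K+kL$. Serre duality identifies their spectrum with that of $\Delta^{0,n}$ on $-kL$. This proves the last assertion. \qed

\section{Further remarks and outlook}

\subsection{Comparison with the Witten Laplacian}

The mechanism has a simple model. Take a Morse function on a circle with one minimum and one maximum, and twist the Witten complex by a local system with holonomy $e^{2\pi i\theta}$. The two tunneling paths have the same action, and their contributions combine into the factor $1-e^{2\pi i\theta}$. As seen in the proof of Lemma \ref{ring}, on a Reinhardt domain each Fourier mode of $\db$ is a Witten differential on the base. In our examples the base contains a loop, and the holonomy around it is the same for all modes. The interference between tunneling paths is therefore not averaged out when the modes are summed.

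\subsection{Discussion and outlook}

For $L=D+P_\theta$ with $\theta$ irrational, the arithmetic of $\theta$ decides exactly when mass escapes to infinity. For $q=1,2$ and any metrics, \emph{the measures $\nu_q^{(k)}$ are tight if and only if $\beta(\theta)<\infty$}. One direction is Proposition \ref{gap}, and the other follows from \eqref{kunneth} and the second inequality in \eqref{two}.

The configuration of Section \ref{s:ring} cannot occur in a compact K\"ahler manifold. There $\alpha$ is cohomologous to the real part of a closed holomorphic one-form. The Laurent series of that form converges over the convex hull of $G_5$, where the loop $\{x\in\Gamma,\ y=0\}$ is contractible, so the period of $\alpha$ on this loop vanishes. Our results thus say nothing against the conjecture for projective or K\"ahler manifolds, and we have no example of dimension two. They show that a limit law for tunneling, or for asymptotic cohomology, requires a global hypothesis on the manifold or on the line bundle.

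\begin{thebibliography}{HKP}

\bibitem[B]{B} R. J. Berman, \emph{Tunneling, the Quillen metric and analytic torsion for high powers of a holomorphic line bundle}, in Geometric and Spectral Analysis, Contemp. Math. 630, Amer. Math. Soc., 2014.

\bibitem[C]{C} S. D. Cutkosky, \emph{Volumes on complex analytic spaces}, arXiv:1305.0595.

\bibitem[D85]{D85} J.-P. Demailly, \emph{Champs magn\'etiques et in\'egalit\'es de Morse pour la $d''$-cohomologie}, Ann. Inst. Fourier 35 (1985), 189--229.

\bibitem[D10]{D10} J.-P. Demailly, \emph{Holomorphic Morse inequalities and asymptotic cohomology groups: a tribute to Bernhard Riemann}, Milan J. Math. 78 (2010), 265--277; arXiv:1003.5067.

\bibitem[D11]{D11} J.-P. Demailly, \emph{A converse to the Andreotti--Grauert theorem}, arXiv:1011.3635.

\bibitem[F]{F} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[HK]{HK} Y. Hashimoto and T. Koike, \emph{Ueda's lemma via uniform H\"ormander estimates for flat line bundles}, arXiv:2212.01360.

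\bibitem[HKP]{HKP} M. Hering, A. K\"uronya and S. Payne, \emph{Asymptotic cohomological functions of toric divisors}, Adv. Math. 207 (2006), 634--645.

\bibitem[HSV]{HSV} M. Hitrik, J. Sj\"ostrand and M. Vogel, \emph{Weyl laws for exponentially small singular values of the $\db$ operator}, arXiv:2505.07292.

\bibitem[H]{H} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the $\db$ operator}, Acta Math. 113 (1965), 89--152.

\bibitem[IOP]{IOP} N. Istrati, A. Otiman and M. Pontecorvo, \emph{On a class of Kato manifolds}, arXiv:1905.03224.

\bibitem[K]{K} A. K\"uronya, \emph{Asymptotic cohomological functions on projective varieties}, Amer. J. Math. 128 (2006), 1475--1519.

\bibitem[LNV]{LNV} D. Le Peutrec, F. Nier and C. Viterbo, \emph{Bar codes of persistent cohomology and Arrhenius law for $p$-forms}, arXiv:2002.06949.

\bibitem[L]{L} W. Li, \emph{Asymptotic cohomological functions and volumes on proper schemes}, arXiv:2607.09021.

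\bibitem[S]{S} G. K. Sankaran, \emph{A class of non-K\"ahler manifolds}, T\^ohoku Math. J. 41 (1989).

\bibitem[SV]{SV} J. Sj\"ostrand and M. Vogel, \emph{Tunneling for the $\db$-operator}, arXiv:2303.06096.

\bibitem[T]{T} H. Tsuchihashi, \emph{Certain compact complex manifolds with infinite cyclic fundamental groups}, T\^ohoku Math. J. 39 (1987).

\end{thebibliography}

\end{document}
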